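\documentclass[12pt]{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\begin{frontmatter}

\title{Rigorous order-disorder boundaries of the spin-3/2 Blume-Emery-Griffiths model on a honeycomb lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic order-disorder boundary of the honeycomb spin-3/2 Blume-Emery-Griffiths model is studied by rigorous methods. For a positive ratio $\alpha$ of the biquadratic and bilinear couplings, effective-field theory and Monte Carlo simulations have suggested that the transition temperature jumps as the single-ion anisotropy is varied. We prove that for $\alpha\ge8$ the transition temperature is unique and is a monotone Lipschitz function of the anisotropy. The same holds for all $\alpha\ge2$ at reduced temperatures up to $4/3$. In place of the jump there is a first-order line of finite slope, which we obtain in closed form up to an explicit exponentially small error. For negative $\alpha$ we prove that the boundary is exponentially close to a staircase with exactly three levels, and that ferrimagnetic and ferriquadrupolar phases exist when $|\alpha|$ is large.
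\end{abstract}

\end{frontmatter}

\section{Introduction}
The Blume-Emery-Griffiths (BEG) model~\cite{beg} adds a biquadratic exchange and a single-ion anisotropy to the Ising Hamiltonian. Its spin-3/2 version was proposed for ${\rm DyVO}_4$ and for ternary fluids~\cite{siva,krin}. It has been treated by mean-field theory~\cite{saba,plas}, effective-field theory (EFT)~\cite{kane}, renormalization~\cite{bakc}, cluster variation~\cite{tuck} and cellular automata~\cite{sefe}. An exact solution on the honeycomb lattice is known for a more general Hamiltonian whose couplings obey special constraints~\cite{izma}.

On this lattice EFT gives an order-disorder boundary that is discontinuous in the anisotropy for a positive biquadratic coupling, and that has a series of steps for a large negative one~\cite{kane}. \v{Z}ukovi\v{c} and Ja\v{s}\v{c}ur~\cite{zj,zj2} tested both predictions by Monte Carlo (MC) simulations. They reported the discontinuity at the coupling ratio $\alpha=2$. For negative $\alpha$ they found ferrimagnetic ($FRM$) and ferriquadrupolar ($FRQ$) phases between two ferromagnetic phases $F_1$ and $F_2$, and no steps other than those bounding $FRM$.

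The closest rigorous work concerns spin 1. It includes staggered phases~\cite{cks}, random-cluster representations~\cite{cm,gg}, the critical curve and a tricritical point of the Blume-Capel model~\cite{gkp}, and uniqueness in a part of the repulsive region~\cite{lima}. First-order transitions in related models on $\mathbb Z^d$ have been obtained from chessboard estimates~\cite{bk,mn}. We know of no rigorous result on either feature of the spin-3/2 boundary. A difficulty is that the magnetic degrees of freedom can be critical there, so that an expansion about the ground states is not available.

Here we determine the boundary for strong biquadratic coupling of either sign. We use contours only for the magnitudes of the spins and control their signs by correlation inequalities. The results exclude the jump in the range stated in the abstract, and they prove that there are just three plateaus as $\alpha\to-\infty$.

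\section{Model and methods}
We consider
\begin{equation}
H=-J_1\sum_{\langle i,j\rangle}S_iS_j-J_2\sum_{\langle i,j\rangle}S_i^2S_j^2-D\sum_iS_i^2,\qquad S_i=\pm\tfrac12,\pm\tfrac32,
\end{equation}
with $J_1>0$, on the honeycomb lattice with sublattices A and B. Put $\alpha=J_2/J_1$, $\Delta=D/J_1$, $t=k_BT/J_1$ and $\beta=1/t$. Write $S_i=\sigma_ia_i$, where $\sigma_i=\pm1$, $a_i=\frac12+n_i$ and $n_i\in\{0,1\}$. Since $S_i^2=\frac14+2n_i$, the Boltzmann weight is proportional to
\begin{equation}\label{weight}
\exp\Big(\beta\sum_{\langle i,j\rangle}S_iS_j-\kappa\sum_{\langle i,j\rangle}|n_i-n_j|+\lambda\sum_in_i\Big),
\end{equation}
where
\[
\kappa=2\alpha\beta,\qquad\lambda=2h\beta,\qquad h=\Delta+\tfrac{15}4\alpha .
\]
Let $p$ be the pressure of (\ref{weight}), that is, the logarithm of the partition function per site. The spontaneous magnetization $m$ is the right derivative of $p$ at $b=0$ when $b\sum_iS_i$ is added to the exponent. It is also the largest magnetization per site of a translation-invariant Gibbs state. For such general facts, and for the Griffiths and FKG inequalities, see~\cite{fv}. The letter $C$ denotes absolute constants, which may change from line to line.

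\subsection{Ising limits}
Given $n$, the signs form an Ising ferromagnet with couplings $K_e=\beta a_ia_j$ on the edges $e=ij$. In the ground states $F_1$, $FRM$ and $F_2$ these equal $\beta/4$, $3\beta/4$ and $9\beta/4$. The uniform Ising model has the pressure~\cite{hout}
\begin{multline}\label{ising}
f(K)=\frac34\ln2+\frac1{16\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\ln\big[1+\cosh^32K\\
-\sinh^22K\,(\cos x+\cos y+\cos(x+y))\big]\,dx\,dy
\end{multline}
and the critical coupling $K_c=\frac12\ln(2+\sqrt3)$. The three couplings above are critical at
\[
t_1=\frac1{4K_c}\approx0.380,\qquad t_2=3t_1\approx1.139,\qquad t_3=9t_1\approx3.417 .
\]
By Griffiths' inequalities, $m>0$ for $t<t_1$ and $m=0$ for $t>t_3$, whatever $\alpha$ and $\Delta$ are.

\subsection{Random-cluster representation}
As in the spin-1 case~\cite{cm,gg}, we replace the signs by edge variables $\omega_e\in\{0,1\}$ (closed, open). The joint weight is
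\begin{equation}\label{fk}
e^{-\kappa\sum|n_i-n_j|+\lambda\sum n_i}\;2^{k(\omega)}\prod_ee^{-K_e}\big(e^{2K_e}-1\big)^{\omega_e},
\end{equation}
where $k(\omega)$ counts open clusters. Given all other variables, $e$ is open with a probability between $\tanh K_e$ and $1-e^{-2K_e}$.

For $\alpha\ge1/4$ this weight satisfies the FKG lattice condition, which it suffices to check for pairs of variables. For two edges it is the usual property of $k(\omega)$. For an edge and an endpoint it holds because $K_e$ increases with $n_i$. For the two ends of a closed edge it reads $2\kappa\ge\beta$. For the ends of an open edge it follows from $\sinh\frac{9\beta}4\sinh\frac\beta4\ge\sinh^2\frac{3\beta}4$, which holds because $\ln\sinh e^x$ is convex.

Let $V$ be a hexagonal box and $r\in\{0,1\}$. In the measure $\phi^r_V$ the sites of $V$ and the edges of all faces meeting $V$ are free, and all other variables equal $r$. The standard monotonicity arguments~\cite{grim} give the following facts.
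\begin{itemize}
\item The limits $\phi^0\le\phi^1$ exist. They are ergodic, invariant under the lattice symmetries and increasing in $\lambda$, and they represent Gibbs states of (\ref{weight}).
\item In $\lambda$, $\phi^0$ is left-continuous and $\phi^1$ is right-continuous.
\item $m>0$ if and only if $\phi^1$ percolates, i.e., has an infinite open cluster.
\end{itemize}
At all but countably many $\lambda$ the pressure is differentiable, so the density $\rho=\langle n_i\rangle$ is the same in $\phi^0$ and $\phi^1$. The conditional probability of $n_i=1$ is strictly increasing in the adjacent $\omega_e$, so a monotone coupling then gives $\phi^0=\phi^1$. At such $\lambda$ the torus measures converge to this measure. It also follows that $\phi^1_\lambda\le\phi^0_{\lambda'}$ whenever $\lambda<\lambda'$.

\subsection{Contour estimates}
For a finite set $\Lambda$ of sites, let $\partial\Lambda$ be the set of edges leaving it. Their endpoints form the inner and outer \emph{layers} of $\Lambda$. Let $E^r_\Lambda$ be the event that $n=r$ on the outer layer and $n=1-r$ on the inner layer.

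Call $\Lambda$ \emph{simple} if it and its complement are connected. Then $\partial\Lambda$ is dual to a self-avoiding polygon of length $\ell=|\partial\Lambda|$ on the triangular lattice, and $|\Lambda|\le\ell^2/5$ by the isoperimetric inequality. The numbers of such polygons through a given dual edge, through a given dual vertex, and around a given site are at most
\begin{equation}\label{count}
2\cdot5^{\ell-3},\qquad6\cdot5^{\ell-3},\qquad\tfrac35\,\ell\,5^{\ell-3}.
\end{equation}
Indeed, there are at most five choices for each step and at most two for the last two steps together. This gives the first two bounds. It also gives at most $3\cdot5^{\ell-3}/\ell$ polygons per site, and hence the third.

The next estimate holds for every $\lambda$. It takes the place of a chessboard estimate and uses neither reflection positivity nor a symmetry between the phases.

\begin{lem}\label{peierls}
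Let $\alpha\ge1/4$ and $w=\frac43e^{-\kappa}$. Then $\phi(E^r_\Lambda)\le w^{|\partial\Lambda|}$ for $\phi\in\{\phi^0,\phi^1\}$, $r\in\{0,1\}$ and every finite $\Lambda$.
\end{lem}
\begin{pf}
By one-sided continuity in $\lambda$ it suffices to treat a torus with $N$ sites, measure $P$ and partition function $Z$. There $E^1_\Lambda=E^0_{\Lambda^c}$, so we take $r=0$. For a set $F$ of sites define
\[
U_F=\{S=\tfrac32\text{ on }F\},\qquad L_F=\{n=0\text{ on }F,\text{ all edges meeting $F$ closed}\}.
\]
By FKG, $P(L_i\mid L_F)$ increases with $F$. So does $P(U_i\mid U_F)$. It is the mean of the increasing function $\frac12n_i(1+\mathbf 1_{i\leftrightarrow F})$ in the measure (\ref{fk}) with $F$ wired and $n=1$ on $F$, and this measure increases with $F$.

We now argue as for Shearer's inequality~\cite{shearer}. Order the sites. Then
\[
\ln P(U_F)\le\sum_{i\in F}\ln P\big(U_i\mid U_{\{j<i\}}\big).
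\]
Average this over the images of $F$ under the automorphisms of the torus, which act transitively, and do the same for $L_F$. We get
\begin{equation}\label{shear}
P(U_F)\le P(U_{\rm all})^{|F|/N},\qquad P(L_F)\le P(L_{\rm all})^{|F|/N}.
\end{equation}
Here $ZP(U_{\rm all})=e^{(\lambda+27\beta/8)N}$ and $ZP(L_{\rm all})=(2e^{-3\beta/8})^N$.

Let $\ell=|\partial\Lambda|$. Let $Z_{\rm out}$ be the partition function of $\Lambda^c$ alone, with $n=0$ on the outer layer. Let $Z_{\rm in}(g)$ be that of $\Lambda$ alone, with $n=1$ on the inner layer and a factor $e^{g\sigma_i}$ at the inner end of each edge of $\partial\Lambda$. Keeping only configurations with these layers gives
\begin{align*}
ZP(U_{\Lambda^c})&\ge e^{(\lambda+27\beta/8)|\Lambda^c|}\,e^{-9\beta\ell/8}\,Z_{\rm in}(9\beta/4),\\
ZP(L_\Lambda)&\ge(2e^{-3\beta/8})^{|\Lambda|}\,e^{-\beta\ell/8}\,Z_{\rm out}.
\end{align*}
Together with (\ref{shear}), this yields $Z_{\rm in}(9\beta/4)Z_{\rm out}\le e^{5\beta\ell/4}Z$.

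Expand the factors on $\partial\Lambda$ as $\cosh g\,(1+\sigma_i\sigma_j\tanh g)$. Given $n$, all sign correlations of $\Lambda$ alone are nonnegative. Hence the sum over $\Lambda$ is largest when the outer signs are $+$, and $Z_{\rm in}(g)/\cosh^\ell g$ increases with $g\ge0$. Therefore
\[
P(E^0_\Lambda)\le\frac{e^{-\kappa\ell}Z_{\rm in}(3\beta/4)Z_{\rm out}}Z\le\Big(e^{-\kappa+5\beta/4}\,\frac{\cosh(3\beta/4)}{\cosh(9\beta/4)}\Big)^{\ell}.
\]
Finally, $\cosh3x/\cosh x=e^{2x}-1+e^{-2x}\ge\frac34e^{2x}$. \qed
\end{pf}

For $\alpha<0$ the FKG property is lost. We shall use instead the following consequence of the variational principle, which remains valid at a critical point.

\begin{lem}\label{surface}
Let $(\Phi_X)$ be a translation-invariant interaction of the signs, supported on finite connected sets, with $\sum_{X\ni i}\|\Phi_X\|_\infty\le M$ and pressure $p_\Phi$. For every finite $I$, the sum $Z_\Phi(I)=\sum_\sigma\exp\sum_{X\subset I}\Phi_X$ satisfies
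\[
\big|\ln Z_\Phi(I)-p_\Phi|I|\big|\le C(1+M)|\partial I| .
\]
\end{lem}
\begin{pf}
After removing at most $|\partial I|$ sites, we may assume that $I$ is a union of unit cells. Take a translation-invariant Gibbs state with entropy $s$ and mean interaction $u$ per site, so that $p_\Phi=s+u$. The terms $\Phi_X$ that meet both $I$ and $I^c$ have total norm at most $M|\partial I|$. Write $\mathcal S$ for Shannon entropy. The finite-volume variational inequality and the Gibbs property give, respectively, the two bounds in
\[
\mathcal S(\sigma_I)-M|\partial I|\le\ln Z_\Phi(I)-u|I|\le\mathcal S(\sigma_I\mid\sigma_{I^c})+2M|\partial I| .
\]
The chain rule, with the cells in lexicographic order, gives $\mathcal S(\sigma_I\mid\sigma_{I^c})\le s|I|\le\mathcal S(\sigma_I)$. \qed
\end{pf}

\section{Results}
\subsection{Positive biquadratic interaction}
Put $t_\alpha=4/3$ for $2\le\alpha<8$ and $t_\alpha=t_3$ for $\alpha\ge8$. In the second case the strip $0<t\le t_\alpha$ contains the whole ordered region.

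\begin{thm}\label{pos}
For $\alpha\ge2$ the following holds in the strip $0<t\le t_\alpha$.

(a) There is a strictly increasing Lipschitz function $\Delta_*(t)$, across whose graph $\langle S_i^2\rangle$ jumps by more than $1.99$. It satisfies
\begin{equation}\label{line}
\Big|\Delta_*(t)+\frac{15}4\alpha+\frac t2\Big[f\Big(\frac9{4t}\Big)-f\Big(\frac1{4t}\Big)\Big]\Big|\le4t\,e^{-6\alpha/t}.
\end{equation}

(b) There is a nondecreasing function $t_c:\mathbb R\to[t_1,t_\alpha]$, Lipschitz with a constant independent of $\alpha$, such that $m>0$ for $t<t_c(\Delta)$ and $m=0$ for $t>t_c(\Delta)$.

(c) The two curves coincide for $t_-\le t\le t_+$, where $t_+=4/3$ if $\alpha<8$, and
\[
0\le t_--t_1\le0.004\,e^{-12(\alpha-2)},\qquad0\le t_3-t_+\le0.08\,e^{-1.7(\alpha-8)}\ \text{ if }\alpha\ge8.
\]
For $t_-<t<t_+$, $m$ jumps from zero to a positive value at $\Delta_*(t)$. For $t<t_-$, two ferromagnetic phases of different density coexist there.
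\end{thm}

Thus the order parameters jump but the transition temperature does not. At the simulated value $\alpha=2$, Eq.~(\ref{line}) shows that the boundary passes through $t=1/2$, $1$ and $4/3$ at $\Delta\approx-8.97$, $-8.82$ and $-8.71$. As $\alpha\to\infty$, the rise from $t_1$ to $t_3$ fills the interval from $h\approx-1.49$ to $h\approx-0.56$, so its width does not tend to zero. (These numbers use the high- and low-temperature expansions of $f$ and the known value $f(K_c)\approx1.025$.) So steep a line can easily look like a jump on a grid of $\Delta$ values.

The proof has five steps. Throughout the strip $\kappa\ge3$, so that $w<0.0664$ and
\begin{equation}\label{eps}
\varepsilon:=\sum_{\ell\ge3}\tfrac35\,\ell\,5^{\ell-3}w^\ell=\frac{3w^3(3-10w)}{5(1-5w)^2}\le7.5\,e^{-3\kappa}<10^{-3}.
\end{equation}

\medskip\noindent\emph{Step 1: the coexistence line.}
Say that a measure is of \emph{type $r$} if it has no infinite cluster of sites with $n=1-r$. Each of $\phi^0,\phi^1$ is ergodic and positively associated, and has finite energy and the lattice symmetries. By the Burton-Keane theorem and Zhang's argument~\cite{ghm}, such a planar measure cannot have infinite clusters of both values. So each is of type 0 or 1.

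The \emph{filling} of a finite cluster is its union with the finite components of its complement. In type $r$, a site with $n=1-r$ lies in a filling $\Lambda$, which is simple and for which $E^r_\Lambda$ occurs. By Lemma~\ref{peierls} and (\ref{count}), $\rho\le\varepsilon$ in type 0 and $\rho\ge1-\varepsilon$ in type 1. Hence there is a value $\lambda_*=2\beta h_*(t)$ below which both measures are of type 0 and above which both are of type 1. By one-sided continuity, $\phi^r$ is of type $r$ at $\lambda_*$. Set $\Delta_*=h_*-15\alpha/4$.

On a torus FKG gives $\partial_\lambda\rho\ge\rho(1-\rho)$. Integrating this and passing to the limit, we get $\rho/(1-\rho)\le e^{\lambda-\lambda_*}\varepsilon/(1-\varepsilon)$ for $\lambda<\lambda_*$. Therefore
\[
0\le p(\lambda_*)-f(\beta/4)=\int_{-\infty}^{\lambda_*}\rho\,d\lambda\le-\ln(1-\varepsilon)\le8e^{-3\kappa}.
\]
The same bounds hold for $p(\lambda_*)-\lambda_*-f(9\beta/4)=\int_{\lambda_*}^\infty(1-\rho)\,d\lambda$. Subtraction gives (\ref{line}). As $\frac32\tanh K\le f'(K)\le\frac32$, it also gives $-1.51<h_*<0$.

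\medskip\noindent\emph{Step 2: its slope.}
Let $s_r$ and $\rho_r$ be the entropy per site and the density of the spin state represented by $\phi^r$ at $\lambda_*$. Put $y=9\beta/2\ge2K_c$. We have $p\ge f(\beta/4)$, $\lambda_*<0$, and $\langle S_iS_j\rangle\le\frac14+2\varepsilon$ in type 0. Also $f(K)\ge\max\{\ln2,\frac12\ln(2\cosh3K)\}$, where the second bound comes from freezing one sublattice. The variational principle therefore gives
\[
s_0\ge f(\beta/4)-\tfrac38\beta-3\beta\varepsilon\ge\max\Big\{\ln2-\frac y{12},\ \frac12\ln\big(1+e^{-y/3}\big)\Big\}-3\beta\varepsilon .
\]
In type 1, two neighbouring signs differ with probability at most $(1+e^y)^{-1}+\varepsilon$. Let $\mathsf h$ be the binary entropy function and $G(y)=\mathsf h((1+e^y)^{-1})$. Recording the magnitudes, and the sign changes along a spanning tree, gives
\[
s_1\le G(y)+2\mathsf h(\varepsilon).
\]
We have $G(2K_c)<0.516$ and $G(y)\le(1+y)e^{-y}$. Moreover $G'(y)=-y/(4\cosh^2\frac y2)\le-\frac1{12}$ on $[2K_c,3.5]$. There are two cases.
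\begin{itemize}
\item For $y\le5$ these bounds give $G(y)+y/12<0.626$, and the terms containing $\varepsilon$ total less than $0.02$.
\item For $y\ge5$ we have $\frac12\ln(1+e^{-y/3})\ge0.45e^{-y/3}$ and $G(y)\le0.22e^{-y/3}$. Since $\varepsilon\le7.5e^{-8y/3}$ and $\mathsf h(\varepsilon)\le2\sqrt\varepsilon$, the terms containing $\varepsilon$ total less than $0.08e^{-y/3}$.
\end{itemize}
In both cases the lower bound on $s_0$ exceeds the upper bound on $s_1$ by at least $0.04e^{-3\beta/2}$.

The function $tp$ is convex in $(t,h)$, and $(s_r,2\rho_r)$ is a subgradient at $(t,h_*(t))$. Mark the quantities at $t'>t$ by primes. Monotonicity of subgradients gives
\[
\frac{s_0-s_1'}{2(\rho_1'-\rho_0)}\le\frac{h_*(t')-h_*(t)}{t'-t}\le\frac{s_0'-s_1}{2(\rho_1-\rho_0')} .
\]
The entropies lie in $[0,\ln4]$, and our bounds on them are continuous in $t$. Thus $h_*$ is Lipschitz, and almost everywhere
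\begin{equation}\label{slope}
0.02\,e^{-3\beta/2}\le dh_*/dt\le0.7 .
\end{equation}
This proves (a).

\medskip\noindent\emph{Step 3: magnetic order away from $t_1$ and $t_3$.}
We show that a measure of type 0 does not percolate for $t\ge1/2$, and that one of type 1 percolates for $t\le4/3$.

In type $r$, call the maximal fillings of clusters with $n=1-r$ \emph{droplets}. They exist by (\ref{eps}) and the Borel-Cantelli lemma. They are disjoint and nonadjacent, and $n=r$ outside them. Lemma~\ref{peierls}, applied to their union, shows that given distinct sets $\Lambda_1,\dots,\Lambda_k$ are all droplets with probability at most $\prod_jw^{|\partial\Lambda_j|}$.

Let $r=0$ and $t\ge1/2$. Condition on $n$ and contract each droplet to a point, which only increases connection probabilities. By Fisher's inequality~\cite{fisher}, the probability of a connection to a wired boundary is at most the sum of $\prod\tanh K_e$ over self-avoiding walks to it. Take the starting site and the boundary outside the droplets.

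Such a walk is a sequence of moves between sites outside the droplets. A move is either one edge, of weight $\tanh(\beta/4)<0.463$, or a passage through a droplet not visited before, of weight at most 1. After averaging over $n$, every move but the first contributes at most
\[
2\Big(0.463+\sum_\ell2\ell\,5^{\ell-3}w^\ell\Big)=2\big(0.463+\tfrac{10}3\varepsilon\big)<1 .
\]
The sum thus tends to zero as the boundary recedes. An infinite open cluster would contain sites outside the droplets, so there is none.

Let $r=1$ and $t\le4/3$. An edge that meets no droplet is closed with conditional probability at most $1-\tanh(9\beta/4)<0.07$. Call the droplets, and the duals of such closed edges, \emph{pieces}. A dual path across closed edges from a given face to distance $R$ yields a chain of distinct pieces of total diameter at least $R$, in which consecutive pieces share a dual vertex. Weight each piece by $1.1^{\rm diameter}$. Count for each piece also the vertex at which the next one is attached. In the expected total weight of chains, the first piece then contributes a constant, and each later one at most
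\[
12\cdot0.07\cdot1.1+\sum_\ell6\ell\,5^{\ell-3}(1.05w)^\ell<1 .
\]
So the path has probability at most $C\,(1.1)^{-R}$. Only finitely many dual circuits of this kind surround the origin, and hence there is an infinite open cluster.

\medskip\noindent\emph{Step 4: a covariance inequality near $t_1$ and $t_3$.}
It remains to treat two cases:
\[
\begin{array}{llll}
r=0:\quad&\lambda\le\lambda_*,\quad&\frac13\le t\le\frac12,\ \alpha\ge2,\quad&\eta:=0.004\,e^{-12(\alpha-2)};\\
r=1:&\lambda\ge\lambda_*,&\frac43\le t\le t_3,\ \alpha\ge8,&\eta:=0.011\,e^{-1.7(\alpha-8)}.
\end{array}
\]
We compare derivatives of connection probabilities, in the spirit of~\cite{bgk}. Work in $\phi=\phi^r_V$. Let $\chi$ be the indicator that the origin is joined by open edges to the complement of a box $V_0\subset V$. Summing over the free variables, put
\[
X=\sum_i\Cov(\chi,n_i),\qquad Y=\sum_e\Cov(\chi,\omega_e).
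\]
All terms are nonnegative. We claim that
\begin{equation}\label{cov}
X\le\eta\,e^{-|\lambda-\lambda_*|}\,Y .
\end{equation}

First we transfer Lemma~\ref{peierls} to $\phi$. Let $\Lambda\subset V$ be simple and $\ell=|\partial\Lambda|$. Its \emph{inside} consists of its sites and the edges that meet it. Given $n=r$ on the outer layer and all other variables not inside, the law of the inside depends only on how the layer is wired from outside. Let $\pi$ be the probability of $E^r_\Lambda$ for the most favourable wiring, which is the full one for $r=0$ and the empty one for $r=1$. Any other wiring gives at least $2^{1-\ell}\pi$.

Under $\phi^r$ at $\lambda_*$, the layer equals $r$ with probability at least $(1-\varepsilon)^\ell$, by FKG. Lemma~\ref{peierls} thus gives $\pi\le\frac12(2w/(1-\varepsilon))^\ell$ at $\lambda_*$. FKG also gives $(-1)^r\partial_\lambda\pi\ge\pi(1-\pi)$. Consequently
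\begin{equation}\label{unif}
\phi(E^r_\Lambda)\le\pi\le e^{-|\lambda-\lambda_*|}\,(2.7e^{-\kappa})^\ell .
\end{equation}

Let $D_\Lambda\subset E^r_\Lambda$ be the event that $\Lambda$ is a droplet. It is the intersection of an event inside, the event that the outer layer equals $r$, and the event that no cluster with $n=1-r$ outside $\Lambda$ surrounds $\Lambda$. The last event is decreasing for $r=0$ and increasing for $r=1$. Let $\xi$ be an inside configuration compatible with $D_\Lambda$.

\emph{Case $r=0$.} Take the edges not meeting $\Lambda$ on the $\ell$ faces visited by its polygon. There are at most $4\ell$ of them, and they connect the whole outer layer. If $0\in\Lambda$, add a path of at most $\ell$ edges from the origin to that layer. Call the resulting set $R_\Lambda$.

When $R_\Lambda$ is open and the layer has $n=0$, neither $\chi$ nor the law of the outside depends on the rest of $\xi$. Indeed, an open path through $\Lambda$ can be rerouted along $R_\Lambda$, and if $\Lambda$ meets $V_0^c$ then so does its outer layer. Now drop the decreasing event, open $R_\Lambda$, and then drop the condition on the layer. By FKG, each operation can only raise the mean of $\chi$. Hence
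\[
\phi(\chi\mid\xi,D_\Lambda)-\phi(\chi)\le\phi(\chi\mid R_\Lambda\text{ open})-\phi(\chi)\le\Big(\tanh\frac\beta4\Big)^{-5\ell}\sum_{e\in R_\Lambda}\Cov(\chi,\omega_e).
\]
The last inequality holds because $\sum_{e\in R_\Lambda}\omega_e-\mathbf 1_{R_\Lambda\text{ open}}$ is increasing.

We have $\Cov(\chi,n_i)=\sum_{\Lambda\ni i}\phi\big[(\chi-\phi(\chi))\,n_i\mathbf 1_{D_\Lambda}\big]$. By (\ref{count}), a given edge lies in $R_\Lambda$ for at most $(12+\frac35\ell)5^{\ell-3}$ sets of perimeter $\ell$. Summing over $i$ and using (\ref{unif}), we obtain (\ref{cov}) with the constant
\[
\sum_{\ell\ge3}\frac{\ell^2}5\Big(12+\frac35\ell\Big)5^{\ell-3}x^\ell,\qquad x=\frac{2.7e^{-\kappa}}{\tanh^5(\beta/4)}\le0.044\,e^{-4(\alpha-2)} .
\]
This is at most $41x^3\le\eta$.

\emph{Case $r=1$.} When $\partial\Lambda$ is closed and the layer has $n=1$, neither $\chi$ nor the law of the outside depends on the rest of $\xi$. The same three operations, in the opposite direction, give
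\[
\phi(\chi)-\phi(\chi\mid\xi,D_\Lambda)\le\phi(\chi)-\phi(\chi\mid\partial\Lambda\text{ closed})\le e^{9\beta\ell/2}\sum_{e\in\partial\Lambda}\Cov(\chi,\omega_e).
\]
Decomposing $\Cov(\chi,n_i)=\phi[(\phi(\chi)-\chi)(1-n_i)]$ over droplets gives (\ref{cov}) with the constant
\[
\sum_{\ell\ge3}\frac{2\ell^2}5\,5^{\ell-3}x^\ell,\qquad x=2.7e^{-(2\alpha-9/2)\beta}\le0.0934\,e^{-0.58(\alpha-8)} .
\]
This is at most $13x^3\le\eta$, and (\ref{cov}) is proved.

\medskip\noindent\emph{Step 5: the full boundary.}
At fixed $\alpha$ and $h$, the $\beta$-derivative of the logarithm of (\ref{fk}) is
\[
\sum_{e=ij}\Big(\omega_e\,\frac{2a_ia_j}{1-e^{-2\beta a_ia_j}}-a_ia_j-2\alpha|n_i-n_j|\Big)+2h\sum_in_i .
\]
The fraction increases with $a_ia_j$ and is at least $t$. So the expression becomes an increasing function if we subtract $t\sum\omega_e$ and add $(\frac92+6\alpha+2h^-)\sum n_i$, where $h^-=\max(-h,0)$. For $\theta=\phi(\chi)$, FKG then gives
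\[
\partial_\beta\theta\ge tY-\big(\tfrac92+6\alpha+2h^-\big)X,\qquad\partial_h\theta=2\beta X .
\]
Change variables to $t$ and $v=h-h_*(t)$, so that $|\lambda-\lambda_*|=2\beta|v|$. Use (\ref{slope}), (\ref{cov}), $h^-\le1.51+|v|$ and $2|v|e^{-2\beta|v|}\le t/e$. At fixed $v$ we find
\[
\partial_\beta\theta\ge\big[t-\eta\,(6\alpha+8+2t)\big]Y\ge\tfrac12tY
\]
in both cases of Step 4. Therefore
\begin{equation}\label{cone}
0\le\partial_v\theta\le4\eta\,e^{-2|v|/t}\,(-\partial_t\theta).
\end{equation}

Integrate (\ref{cone}) in finite volume. For $r=0$ let $V$ and then $V_0$ grow, and for $r=1$ let $V_0=V$ grow. In both cases $\theta$ tends to $\phi^r(0\leftrightarrow\infty)$. Together with Step 3, this shows that there are thresholds $T_0(v)$, $v\le0$, and $T_1(v)$, $v\ge0$, such that $\phi^r$ percolates for $t<T_r(v)$ and does not for $T_r(v)<t\le t_\alpha$. They are nondecreasing and $4\eta$-Lipschitz. For $\alpha<8$, Step 3 simply gives $T_1\equiv4/3$.

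We may also integrate up to $v=\mp\infty$, where $\phi^r_V$ becomes the Ising random-cluster measure with coupling $\beta/4$ or $9\beta/4$. For $t_-=T_0(0)$ this gives $t_1\le t_-\le t_1+\eta$. For $t_+=T_1(0)$ and $\alpha\ge8$ it gives $t_3-2\eta t_3\le t_+\le t_3$. These are the bounds in (c).

For $v<0$, the continuity of $T_0$ and the inequalities $\phi^0_\lambda\le\phi^1_\lambda\le\phi^0_{\lambda'}$ show that $T_0(v)$ is also the threshold for $m>0$. In the $(v,t)$ plane the order-disorder boundary is thus a monotone curve. It consists of the graph of $T_0$, the vertical segment $\{0\}\times[t_-,t_+]$ and the graph of $T_1$.

Finally, return to $h=v+h_*(t)$. By (\ref{slope}), any two points of this curve with $t<t'$ satisfy
\[
h'-h\ge h_*(t')-h_*(t)\ge0.02\,e^{-3/(2t_1)}\,(t'-t).
\]
So the curve is the graph of a nondecreasing, uniformly Lipschitz function $t_c$. Lowering $t$ at fixed $h$ raises $v$, so the points below the graph are ordered and those above it are not. This proves (b). On $v=0$, the measure $\phi^1$ percolates for $t<t_+$, while $\phi^0$ percolates for $t<t_-$ and does not for $t>t_-$. This completes (c). \qed

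\subsection{Negative biquadratic interaction}
For $\alpha\le0$, let $d$ be the distance from $\Delta$ to the set $\{\frac34|\alpha|,\frac{27}4|\alpha|\}$, that is, $d=\big||h|-3|\alpha|\big|$. Let $\tau=t_1$, $t_2$ or $t_3$ according as $\Delta$ lies to the left of, between, or to the right of these two points.

\begin{thm}\label{neg}
There is an absolute constant $C$ such that, for all $\alpha\le0$ and $d>0$,
\begin{equation}\label{stair}
m>0\ \text{ for }t<\tau-Ce^{-2d/\tau},\qquad m=0\ \text{ for }t>\tau+Ce^{-2d/\tau}.
\end{equation}
If $\tau=t_2$, $d\ge C$ and $t\le d/C$, there is a translation-invariant Gibbs state with $\langle S_{\rm B}^2\rangle-\langle S_{\rm A}^2\rangle\ge1$. Its sublattice magnetizations are both positive in the first range of (\ref{stair}) (phase $FRM$) and both zero in the second (phase $FRQ$).
\end{thm}

In particular, a part of the boundary that stays at least $\delta$ away from $t_1$, $t_2$ and $t_3$ lies within $O(\ln(1/\delta))$ of one of the two points, uniformly in $\alpha$. As a function of $\Delta/|\alpha|$, the boundary therefore converges to a staircase whose levels are in the ratio $1:3:9$. No further step survives as $\alpha\to-\infty$.

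We may assume that $d$ is large, since otherwise (\ref{stair}) follows from Section 2.1 by enlarging $C$. Throughout the proof we include the field term $b\sum S_i$, with $0\le b\le1$.

\medskip\noindent\emph{Step 1: contour weights for $\tau=t_2$.}
Put $\nu_i=n_i$ on A and $\nu_i=1-n_i$ on B. Call an edge \emph{bad} if $\nu$ differs at its ends. Share each term $\lambda n_i$ equally among the three edges at $i$. Apart from $e^{\beta S_iS_j}$, a bad edge then has the weight $e^{-2\beta|\alpha|\pm2\beta h/3}\le e^{-2\beta d/3}$ relative to a good one.

A \emph{contour} $\Gamma$ is a connected component of the set of duals of bad edges. Its \emph{hull} is the set of sites that it encloses. Fix $\nu=r$ and the signs $\sigma$ outside the hull. Let $\zeta^r_\Gamma(\sigma)$ be the ratio of two partition functions of the hull. In the numerator $\Gamma$ is a contour. In the denominator $\nu=r$ on all faces visited by $\Gamma$. We claim that
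\begin{equation}\label{zeta}
\zeta^r_\Gamma(\sigma)\le z^{|\Gamma|},\qquad z=e^{C(1+\beta)-2\beta d/3},
\end{equation}
provided that $z\le z_0$, a small absolute constant. The proof adapts Zahradn\'{\i}k's truncation~\cite{zahr} to weights that depend on the signs.

Let $I$ be the set of sites in a simply connected region bounded by dual edges. Let $Z^r(I)$ be the partition function of $I$ alone, with $\nu=r$ on all faces not contained in $I$. Replace the sum over the hull of each outermost contour by $\zeta^r_\Gamma$ times its denominator, and iterate. This gives
\[
Z^r(I)=\sum_\sigma W^r_I(\sigma)\sum_{\{\Gamma\}}\prod_\Gamma\zeta^r_\Gamma(\sigma).
\]
Here $W^r_I$ is the weight for $\nu\equiv r$. The contours of a family visit disjoint sets of faces, all contained in $I$.

Define $\widehat Z^r(I)$ in the same way with the weights $\min(\zeta^r_\Gamma,z_0^{|\Gamma|})$. At most $C^\ell$ contours of length $\ell$ visit a given face. So for small $z_0$ the cluster expansion of the inner sum converges uniformly in $\sigma$~\cite{kp}. It represents that sum as $\exp\sum_{X\subset I}\Phi^r_X(\sigma)$, where $X$ is the union of the faces visited by a cluster and $\sum_{X\ni i}\|\Phi^r_X\|_\infty\le1$.

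Lemma~\ref{surface} now applies to $\widehat Z^r(I)$, with $M=C(1+\beta)$. The two pressures are equal, because a point reflection that exchanges A and B also exchanges $r=0$ and $r=1$. Hence
\begin{equation}\label{ratio}
\big|\ln\widehat Z^1(I)-\ln\widehat Z^0(I)\big|\le C(1+\beta)|\partial I| .
\end{equation}

We prove (\ref{zeta}) by induction on the size of the hull. The contour $\Gamma$ divides its hull into regions $I_k$, with $\sum_k|\partial I_k|\le2|\Gamma|$, and determines the value $r_k$ of $\nu$ along the boundary of each. Deleting the couplings on the edges of $\Gamma$ gives
\[
\zeta^r_\Gamma\le e^{(3\beta-2\beta d/3)|\Gamma|}\prod_k\frac{Z^{r_k}(I_k)}{Z^r(I_k)} .
\]
By the induction hypothesis no weight inside $I_k$ is truncated. So (\ref{ratio}) proves (\ref{zeta}).

\medskip\noindent\emph{Step 2: domination by independent defects.}
For $\tau=t_2$, take a box with $\sigma=+$ outside it and with $\nu=0$ on all faces not contained in it. Reveal the possible contours one at a time, in order of decreasing hull size.

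Consider the turn of $\Gamma$. Condition on spins outside its hull that allow $\Gamma$ to be a contour. Then $\nu$ has a constant value $r$ along the outside of $\Gamma$. The two events that define $\zeta^r_\Gamma$ give the same answers for all earlier contours, since any contour inside $\Gamma$ comes later in the order. So $\Gamma$ is present with conditional probability at most $z^{|\Gamma|}$, whatever has been revealed. The bad edges can therefore be coupled to lie in a union of independent sets $\Gamma$, each present with probability $p_\Gamma=z^{|\Gamma|}$.

For $\tau=t_1$, Eq.~(\ref{weight}) shows that $n_i=1$ has conditional probability at most $e^{9\beta/2+1-2\beta d}$, given all other variables. For $\tau=t_3$ the same holds for $n_i=0$. In these cases we put the majority value of $n$ and $\sigma=+$ outside the box. The sets $\Gamma$ are now the three-edge stars, each present with this probability $p_\Gamma$.

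In all three cases, an edge outside the present sets has the coupling $K=K_c\tau/t$.

\medskip\noindent\emph{Step 3: comparison with the Ising model.}
It suffices to consider $t_1\le t\le t_3$. Take an Ising model with $+$ boundary condition, a nonnegative field, and couplings in a fixed compact subinterval of $(0,\infty)$. Let $\chi$ be the random-cluster indicator that $i$ is joined to the boundary or to the ghost site, so that its mean is $\langle\sigma_i\rangle$. Put $Y_\Gamma=\sum_{e\in\Gamma}\Cov(\chi,\omega_e)$.

A change of the couplings on $\Gamma$ reweights the measure by $g=\prod_{e\in\Gamma}c_e^{\omega_e}$, with $C^{-1}\le c_e\le C$. The functions $C^{|\Gamma|}\sum_{e\in\Gamma}\omega_e\pm g$ are increasing. By FKG, any such change therefore moves $\langle\sigma_i\rangle$ by at most $C^{|\Gamma|}Y_\Gamma$.

Suppose instead that all couplings on $\Gamma$ are shifted by $\pm\delta_\Gamma$. Then $\pm g-\delta_\Gamma C^{-|\Gamma|}\sum_{e\in\Gamma}\omega_e$ is increasing, so $\langle\sigma_i\rangle$ moves in the direction of the shift by at least $\delta_\Gamma C^{-|\Gamma|}Y_\Gamma$. Thus a change made with probability $p_\Gamma$ has, on average, no more effect than a deterministic shift by $\delta_\Gamma=C^{|\Gamma|}p_\Gamma$.

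By Step 2 and Griffiths' inequalities, $\langle\sigma_i\rangle$ in the BEG model is bounded above by raising $K$ by $9\beta/4$ on the union of the present sets and using the field $3b/2$. It is bounded below by lowering $K$ by $K-\beta/4$ there and using the field $b/2$. Replace the independent sets by deterministic shifts, one at a time. Every contour has at least three edges, so the total shift of an edge is at most
\[
\sum_{\Gamma\ni e}\delta_\Gamma\le Ce^{-2\beta d}=:\delta .
\]
For large $d$ all intermediate couplings stay in a fixed compact subinterval of $(0,\infty)$. We obtain, uniformly in the box and in $b$,
\begin{equation}\label{sandwich}
\tfrac12\langle\sigma_i\rangle^{\rm Ising}_{K-\delta,\,b/2}\le\langle S_i\rangle\le\tfrac32\langle\sigma_i\rangle^{\rm Ising}_{K+\delta,\,3b/2}.
\end{equation}

Average over $i$, integrate from field $0$ to $b$, let the box grow, divide by $b$ and let $b\downarrow0$. This shows that $m>0$ if $K-\delta>K_c$ and that $m=0$ if $K+\delta<K_c$. One of these holds whenever $|t-\tau|>Ce^{-2d/t}$. For large $d$ that condition is automatic if $|t-\tau|\ge1/d$. Otherwise $e^{-2d/t}\le Ce^{-2d/\tau}$. This proves (\ref{stair}).

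Finally, let $\tau=t_2$, $b=0$, $d\ge C$ and $t\le d/C$, with $C$ large enough to make $z$ small. Steps 1 and 2 apply in this whole range. A site with $\nu_i=1$ is enclosed by a contour, which has probability at most $1/4$. Averaging over translations and taking a limit point gives a Gibbs state with $\langle S_{\rm B}^2\rangle-\langle S_{\rm A}^2\rangle\ge2(\frac34-\frac14)=1$. Its sublattice magnetizations are nonnegative, so they vanish when $m=0$. In the first range of (\ref{stair}) they are positive, by (\ref{sandwich}) for $t\ge t_1$ and by Griffiths' inequalities for $t<t_1$. \qed

\section{Conclusions}
We have examined rigorously the two features of the honeycomb spin-3/2 BEG model that were predicted by EFT and tested by MC simulations. For $\alpha\ge8$ the order-disorder boundary has neither a jump nor re-entrance. Its two nearly flat parts are joined by the first-order line (\ref{line}), which continues the $F_1$--$F_2$ line. Its slope is finite because the phase with small spins has the larger entropy. The same conclusions hold for all $\alpha\ge2$ up to $t=4/3$. For large negative $\alpha$ there are exactly three plateaus, at $1/4$, $3/4$ and $9/4$ of the Ising critical temperature, and the middle one separates $FRM$ from $FRQ$.

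The proofs do not cover $0<\alpha<2$, nor $t>4/3$ for $2\le\alpha<8$. The constant in Theorem~\ref{neg} has not been evaluated, so that theorem gives no numerical bound at the simulated values $\alpha=-2$ and $-4$. It also does not show that the transition inside its window is unique. The order of the transitions on the plateaus, and the critical exponents estimated in~\cite{zj}, are not addressed here.

\end{document}
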